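# A short proof of the Fung–Park classification of definite fillings of lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung and Park used 17 forbidden configurations to classify the connected sums of lens spaces whose canonical plumbing has second Betti number within one of the minimum over all negative-definite fillings. We prove their theorem by an induction that examines two coordinates at one end of the dual plumbing. The proof uses neither a computer nor the rigidity theorem of Aceto, McCoy and Park, which it recovers as a special case.

## 1. Introduction

Let $L=\#_iL(p_i,q_i)$. Its canonical plumbing graph $P$ has one path $[a_1,\dots,a_l]$ for each summand, where $p_i/q_i=a_1-1/(a_2-\cdots)$ and all $a_j\ge2$. The canonical plumbing $X(P)=\natural_iX(p_i,q_i)$ has Euler numbers $-a_j$. A *filling* of $L$ is a smooth compact negative-definite 4-manifold with boundary $L$.

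Call $P$ *admissible* if it has none of the following induced subgraphs.

| | | |
|---|---|---|
| (a) $[5,2]$ | (g) $[5,3,2,2]$ | (m) $[3,2,3]\sqcup[3]$ |
| (b) $[6,2,2]$ | (h) $[4,3,2]$ | (n) $[4]\sqcup[4]$ |
| (c) $[2]\sqcup[2]$ | (i) $[3,4,2]$ | (o) $[4]\sqcup[3,3]$ |
| (d) $[3]\sqcup[2,2]$ | (j) $[4,4,2,2]$ | (p) $[4]\sqcup[3,2,3]$ |
| (e) $[3,2,2,3]$ | (k) $[3,4,3,3,2]$ | (q) $[3,3]\sqcup[3,3]$ |
| (f) $[3,5,3,2]$ | (l) $[3,3]\sqcup[2]$ | |

If $B\subset P$ is an induced copy of $[4]$, $[3,3]$ or $[3,2,3]$, smoothing the intersections of its spheres gives a $(-4)$-sphere. Let $X_B(P)$ be the rational blowdown of $X(P)$ along this sphere.

**Theorem 1** ([FP, Theorem B]). *The following are equivalent.*

1. *Every filling $X$ of $L$ has $b_2(X)\ge b_2(X(P))-1$.*
2. *Every filling $X$ of $L$ has $Q_X\cong Q_{X(P)}\oplus\langle-1\rangle^m$ or $Q_X\cong Q_{X_B(P)}\oplus\langle-1\rangle^m$, for some $m\ge0$ and some $B$ as above.*
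3. *$P$ is admissible.*
4. *$X(P)$ contains no smoothly embedded copy of $X(9,2)$, $X(16,3)$, $X(16,7)$, $X(64,23)$, $X(2,1)\sqcup X(2,1)$, $X(8,3)\sqcup X(2,1)$, $X(12,5)\sqcup X(3,1)$ or $X(4,1)\sqcup X(4,1)$.*

**Previous work.** Aceto, McCoy and Park [AMP] determined when $X(P)$ itself minimizes $b_2$, by means of a computer-assisted rigidity theorem for lattice embeddings. A symplectic analogue is given in [F]. The only proof of Theorem 1 that I know of is the original one. Its hard implication, $3\Rightarrow2$, combines:

- the rigidity theorem of [AMP];
- a GAP enumeration of about 2000 embeddings, in 13 families of local configurations;
- a series of lemmas that patch these two results together;
- Kirby calculus for each of the three kinds of blowdown.

**What is new.** We replace the first three ingredients by two elementary lemmas (§3) and an induction (§4). We replace the fourth by one homology computation (§5). The only outside results used are Donaldson's theorem, Riemenschneider's point rule and known rational homology balls.

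Section 6, which is not needed for Theorem 1, gives a self-contained proof of the companion finiteness theorem [FP, Theorem A]. It improves the weight bound there from $2k+7$ to $k+8$.

Viewing dual linear lattices as the cut and flow lattices of a plane graph is standard [BHN, G]. Induction by removing end vectors is in the spirit of Lisca [L1]. The easy implications of Theorem 1 are proved as in [AMP, FP].

## 2. Fans and sums of squares

### The fan

Fix a root $r$. For each component $[a_1,\dots,a_l]$ of $P$, draw $l+1$ edges out of $r$, called *spokes*. Join the far ends of the $j$th and $(j+1)$st spokes by a path of $a_j-2$ edges, identifying the two ends if $a_j=2$. Call the resulting plane graph $G=G(P)$.

The bounded faces of $G$ are the vertices of $P$. The face $a_j$ has $a_j$ sides, and two faces share an edge exactly when they are adjacent in $P$.

Put $\Gamma=G-r$, and give each vertex $v$ of $\Gamma$ the weight $w(v)=\deg_Gv$. Riemenschneider's point rule [R] says that $\Gamma$ is the canonical plumbing graph of $-L$. For example, if $P=[3,5,3,2]$, then the vertices of $\Gamma$ have $1,1,0,0,1,2$ spokes, and $\Gamma=[2,3,2,2,3,3]$.

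Neighbours of vertices of $\Gamma$, and distances between them, are taken in $\Gamma$. A vertex is *heavy* if it has at least two spokes, and *light* otherwise. There are three kinds of light vertex:

- a *bare* vertex, with no spoke, two neighbours and weight 2;
- a *light leaf*, with one spoke, one neighbour and weight 2;
- a vertex with one spoke, two neighbours and weight 3.

### Representations

Take a variable $x_v$ for each $v\in\Gamma$, and put $x_r=0$. Identify an edge $uv$ with the linear form $\pm(x_u-x_v)$, and let $\Phi_G$ be the sum of the squares of all edges. A *representation* of $G$ is an identity
$$\Phi_G=\ell_1^2+\dots+\ell_N^2$$
with integer linear forms $\ell_j$. We disregard order, signs and zero forms.

The coefficients of $x_v$ in $\ell_1,\dots,\ell_N$ form a vector in $\mathbb Z^N$, which we also call $v$. The identity says that $v\cdot v=w(v)$, that $u\cdot v=-1$ for neighbours, and that $u\cdot v=0$ otherwise. So a representation is an embedding of $-Q_{X(\Gamma)}$ in $\mathbb Z^N$.

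The *standard* representation lists the edges. Every 4-cycle of $G$ has the form $rv_1v_2v_3$. The *flip* along it is obtained from the standard representation by using the identity
$$x_1^2+(x_1-x_2)^2+(x_2-x_3)^2+x_3^2=(x_1-x_3)^2+(x_1-x_2+x_3)^2+x_2^2, \tag{1}$$
where $x_i=x_{v_i}$. Flips are the semi-standard embeddings of [FP]. The core of Theorem 1 is the following statement.

**Proposition 2.** *If $P$ is admissible, every representation of $G(P)$ is standard or a flip.*

**Pruning.** Suppose that a non-root vertex $v$ of a rooted graph has degree 1. In any representation $v=\pm e_j$ for some $j$, so $\ell_j=\pm\sum_t(t\cdot v)x_t$ is the edge at $v$. Thus a pendant edge occurs in every representation, and we may cancel it.

Call an edge of $G(P)$ *outer* if it borders the unbounded face. Deleting an outer edge of a face $F$, and then repeatedly pruning pendant edges, turns $G(P)$ into $G(P-F)$.

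### What admissibility means

Parallel spokes give the same linear form, so we may take a 4-cycle to use the innermost spokes. If $P$ is admissible, then by (c) and (e) the cycle encloses $[4]$, $[3,3]$ or $[3,2,3]$, according as $v_2$ has 0, 1 or 2 spokes.

**Lemma 3.** *Let $P$ be admissible.*

- **(A1)** *There is at most one heavy vertex. If it exists, we call it $z$, and it has $s\in\{2,3\}$ spokes. In particular all weights are at most 5.*
- **(A2)** *Every vertex at distance 3 from $z$ is bare.*
- **(A3)** *If $s=3$, then among any two adjacent light vertices one is bare, and every vertex at distance 4 from $z$ is bare.*
- **(A4)** *If $z$ exists, then among any three consecutive light vertices one is bare.*
- **(A5)** *No two 4-cycles are edge-disjoint.*

*Proof.* A failure of (A1), (A4) or the first part of (A3) gives (c), (l) or (d), respectively. A spoke at distance 3 from $z$ gives $[5,2]$, $[4,3,2]$, $[3,4,2]$ or $[3,3,3,2]$, and the last of these contains (l). Given the first part of (A3), a spoke at distance 4 gives (b), (g) or (j). Two edge-disjoint 4-cycles remain edge-disjoint when we pass to innermost spokes. They then enclose disjoint, non-adjacent subgraphs of $P$, whose union contains one of (c), (l), (n)–(q). ∎

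## 3. The two coordinates of a leaf

In this section $P$ is admissible and a representation is fixed. We permute the basis vectors and change their signs freely. A vector *involves* a basis vector if that coordinate is nonzero, and *avoids* it otherwise. We use Bessel's inequality $|x|^2\ge\sum_i(x\cdot g_i)^2/|g_i|^2$ for pairwise orthogonal $g_i$.

Let $v_1$ be a light leaf, let $v_1,v_2,\dots$ be its path, and put $w_i=w(v_i)$. Write $t'$ for the part of a vector $t$ orthogonal to $e_1,e_2$. We may assume that
$$v_1=e_1-e_2,\qquad v_2=e_2+v_2',\qquad t=y_t(e_1+e_2)+t'\quad(t\ne v_1,v_2),$$
where $y_t\in\{0,\pm1\}$. Indeed, weights are at most 5, so up to symmetry the only other option is $v_2=e_1+2e_2$. In that case $w_2=5$, so $v_3$ exists, and $v_2\cdot v_3$ is a multiple of 3, which is false.

Let $U=\{t:y_t\neq0\}$.

**Lemma 4.** *The leaf $v_1$ has one of three types:*

- **I.** $U=\emptyset$.
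- **II.** *$U=\{v_3\}$, $y_{v_3}=-1$, and $v_3$ has a spoke.*
- **III.** *$U=\{z\}$ and $z\notin\{v_1,\dots,v_4\}$.*

*Proof.* In Steps 1 and 2 we show that $U$ contains no light vertex other than $v_3$. Suppose that $u$ is such a vertex, and put $\varepsilon=y_u$. Since $u\cdot v_2=0$ and $w(u)\le3$, we can write
$$u=\varepsilon(e_1+e_2)+e_3,\qquad v_2=e_2-\varepsilon e_3+a.$$
Here and below $a,b,c$ denote vectors that avoid $e_1,e_2,e_3$. The vertex $u$ has weight 3, so it has a spoke and two neighbours $u_\pm$. Neither neighbour is $v_1$ or $v_2$, and we label them so that $u_+\ne v_3$.

*Step 1: $u=v_4$ and $U=\{u\}$.* Suppose $t\in U\setminus\{u\}$. Its $e_3$-coordinate is $t\cdot u-2\varepsilon y_t$, and has absolute value at most 1 because $w(t)\le5$. Hence $t$ is adjacent to $u$, and $t=-\varepsilon(e_1+e_2)+e_3+b$. Now
$$t\cdot v_2=-2\varepsilon+a\cdot b,\qquad (a\cdot b)^2\le(w_2-2)(w(t)-3)\le2,$$
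where the last inequality uses (A1). This forces $t\cdot v_2=-1$ and $\varepsilon=1$. So $t=v_3=u_-$ and $v_2'\cdot t'=0$.

It follows that, unless $u=v_4$ and $U=\{u\}$, the vectors $v_2',u_-',u_+$ are pairwise orthogonal. Each has $e_3$-coordinate $\pm1$, so Bessel's inequality for $e_3$ gives
$$1\ge\frac1{w_2-1}+\frac1{w(u_-)}+\frac1{w(u_+)}.$$
If $v_2$ is light, the right side is at least $\frac12+\frac13+\frac15>1$. If $v_2$ is heavy, it is at least $\frac14+\frac12+\frac13>1$ by (A4). This proves Step 1.

*Step 2: the case $u=v_4$ is also impossible.* Write $v_3=-e_3+b$ and $v_5=-e_3+c$. Then
$$|a|^2=w_2-2,\quad |b|^2=w_3-1,\quad |c|^2=w_5-1,$$
$$a\cdot b=-1-\varepsilon,\quad a\cdot c=-\varepsilon,\quad b\cdot c=-1.$$
Since $a\ne0$, the vertex $v_2$ has a spoke, and so $v_5$ is light by (A2). If $\varepsilon=1$, then $|a+b|^2=w_2+w_3-7\le1$, $|c|^2\le2$ and $(a+b)\cdot c=-2$. This contradicts Cauchy–Schwarz. Hence $\varepsilon=-1$ and $a\perp b$.

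The vertices $v_6$ and $v_7$, when they exist, are orthogonal to $a$ and $b$. Apply Bessel's inequality to $c$, using $a$, $b$ and, if $v_6$ exists, a third vector. For the third vector take $3v_6+v_7$ if $v_6$ is bare, and $v_6$ otherwise. We get
$$w_5-1-\frac1{w_2-2}\ \ge\ \frac1{w_3-1}+\tau. \tag{2}$$
Here $\tau\ge0$, with $\tau>0$ if $v_6$ exists, and $\tau=9/(12+w_7)>\frac12$ if $v_6$ is bare.

Inequality (2) excludes $(w_2,w_5)=(3,2)$. So, by (A2), either $v_2$ is heavy and $v_5$ is bare, or $w_2=w_5=3$. In both cases $v_6$ exists and the left side of (2) is at most 1. Also $v_3$ is light, by (A1) in the first case and by (A5) in the second. Therefore $w_3=3$, and $rv_1v_2v_3$ is a 4-cycle. Since $v_4$ has a spoke, (A5) shows that $v_6$ is bare. The right side of (2) now exceeds 1, a contradiction.

*Step 3: conclusion.* We have shown that $U\subset\{v_3,z\}$, and $z\ne v_4$ by (A2). If $v_3\notin U$, the type is I or III. So let $v_3\in U$. A second element $z$ of $U$ would give $z'\cdot v_3'=\pm2$ with $|z'|^2|v_3'|^2\le3$. Hence $U=\{v_3\}$.

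Suppose $y_{v_3}=1$. Then $v_2'\cdot v_3'=-2$, so $(w_2-1)(w_3-2)\ge4$. The inequality is strict if $v_4$ exists, because $v_4$ is orthogonal to $v_2'$ but not to $v_3'$. So $v_3$ cannot be light. It follows that $w_2=3$ and that $v_3$ has three spokes. This contradicts (A3) for the pair $v_1,v_2$.

Thus $y_{v_3}=-1$. If $v_3$ were bare, then $v_3=-e_1-e_2$ would be orthogonal to its neighbour $v_4$. So the type is II. ∎

**Lemma 5.** *If $\Gamma$ has a light leaf, it has one of type I or II.*

*Proof.* Suppose that every light leaf has type III, and let $v_1$ be one of them. If $s=3$, then $v_2$ is bare by (A3), and we write $v_2=e_2-e_3$. For either value of $s$ we obtain
$$v_s=e_s+b,\qquad z=\pm(e_1+\dots+e_s)+f,$$
where $b$, $f$ and all vertices other than $v_1,\dots,v_s,z$ avoid $e_1,\dots,e_s$. Since $z\cdot v_s=0$, we have $f\cdot b=\pm1$.

The number of neighbours of $z$ is $w(z)-s=|f|^2\ge1$. So the path containing $z$ has a light leaf, and we now take $v_1$ on that path. Then $z=v_n$ with $n\ge5$, and (A3) gives $n\ge s+3$.

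Suppose that $z$ has two neighbours. The other end of the path is then also a light leaf of type III. Its two coordinates occur in $z$ but in none of $v_1,\dots,v_s$. They therefore make up all of $f$, so $f\cdot b=0$, a contradiction.

Thus $z$ has one neighbour, and we may take $f$ to be a basis vector. Taking products with $z$ shows that $f$ occurs in exactly $z$, $v_s$ and $v_{n-1}$.

The light vertices $v_s$ and $v_{n-1}$ are orthogonal, so they share a second coordinate $g$. Hence $v_s=e_s\pm f\pm g$, and $v_s$ has a spoke. By (A2), $n\ge s+4$. Moreover $v_{s+1}$ is bare, by (A4) if $s=2$ and by (A3) if $s=3$. So $v_{s+1}=\pm g\pm h$ for a new basis vector $h$. As $v_{n-1}\perp v_{s+1}$, we get $v_{n-1}=\pm f\pm g\pm h$, and $v_{n-1}$ has a spoke.

The vertex $v_{s+2}$ avoids $e_s$ and $f$. It avoids $g$ because it is orthogonal to $v_s$, and so it involves $h$. Thus $v_{s+2}\cdot v_{n-1}\ne0$, which means that $n=s+4$.

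For $s=3$, the spoke at $v_s$ contradicts (A3). For $s=2$, the vertices $v_1,\dots,v_6$ have $1,1,0,j,1,2$ spokes, with $j\in\{0,1\}$. This is configuration (f) or (k). ∎

## 4. Proof of Proposition 2

We use induction on the number of vertices of $P$. If $\Gamma$ has no light leaf, then by (A1) it is empty or equal to $\{z\}$. So $\Phi_G$ is $0$, $2x^2$ or $3x^2$, and the representation is standard. Otherwise Lemma 5 gives a light leaf $v_1$ of type I or II.

**Type I.** Here $\ell_1=x_1$ is an outer edge of some face $F$. Cancel it and prune. What remains is a representation of $G(P-F)$, and induction applies.

**Type II.** Here $\ell_1=x_1-x_3$ and $\ell_2=-(x_1-x_2+x_3)$, and $C=rv_1v_2v_3$ is a 4-cycle. By (1), the remaining forms represent the graph $H$ obtained from $G$ by deleting the edges of $C$ and adding one spoke at $v_2$. It suffices to show that they are the edges of $H$, for then the original representation is the flip along $C$.

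Let $v_2$ have $j\le2$ spokes in $G$, and let $B$ be the subgraph of $P$ enclosed by $C$. Let $R$ be obtained from $P$ by deleting $B$ and its neighbour, if it has one. Then $H$ prunes to $G(P')$, where $P'$ is the disjoint union of $R$ and a path of $j$ twos. By (A5), $H$ has no 4-cycle.

We claim that $P'$ is admissible. A forbidden subgraph of $P'$ would have a component in the new path of twos, so it would be (c), (d) or (l).

- In case (c), $R$ contains $[2]$ and $j\ge1$. Then $P$ contains (l) or (c).
- In case (d), $R$ contains $[3]$ and $j=2$. Then $P$ contains (m).
- In case (l), $R$ contains $[3,3]$. Then $H$ has a 4-cycle.

All three are impossible. By induction, the representation of $G(P')$ is standard, and hence so is that of $H$. ∎

The ten configurations of [AMP] are (a)–(g), $[4]$, $[3,3]$ and $[3,2,3]$. A graph that avoids them is admissible, and its fan has no 4-cycle. Its only representation is therefore the standard one. This is the rigidity theorem of [AMP].

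## 5. Proof of Theorem 1

**$3\Rightarrow2$.** Let $X$ be a filling. The closed manifold $Z=X\cup X(\Gamma)$ is smooth and negative definite, so $-Q_Z\cong\mathbb Z^N$ by Donaldson's theorem [D]. The spheres of $X(\Gamma)$ give a representation of $G$. Since
$$H_2(Z,X)\cong H^2(X(\Gamma))\cong\operatorname{Hom}(H_2(X(\Gamma)),\mathbb Z),$$
the lattice $-Q_X$ is the orthogonal complement of the vertex vectors in $\mathbb Z^N$. Each zero form $\ell_j$ contributes a summand $\langle-1\rangle$ to $Q_X$. After we discard these, Proposition 2 leaves two cases. Let $E$ be the edge set of $G$.

For the standard representation, the complement is the lattice $K\subset\mathbb Z^E$ of integral cycles of $G$. The boundaries of the bounded faces form a basis of $K$. Sending faces to spheres identifies $K$ with $-Q_{X(P)}$.

Now consider the flip along a 4-cycle $C$ that encloses $B$. Orient the edges of $C$ cyclically, and let $\gamma=(1,1,1,1)\in\mathbb Z^C\subset\mathbb Z^E$. Up to sign, $\gamma$ is the sum of the faces of $B$, which is the class of the $(-4)$-sphere. Let $\pi$ be orthogonal projection onto $\gamma^\perp$. For a lattice $M\subset\mathbb Z^E$, put
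$$M_\gamma=\pi\{x\in M: x\cdot\gamma\text{ is even}\}.$$
The lattice $(\mathbb Z^E)_\gamma$ has an orthonormal basis consisting of the edges outside $C$ and
$$\tfrac12(1,1,-1,-1),\qquad\tfrac12(1,-1,1,-1),\qquad\tfrac12(1,-1,-1,1).$$
The standard vertex vectors lie in $\gamma^\perp$, and writing them in this basis gives exactly the flip. So the complement for the flip is $K_\gamma$.

It remains to show that $K_\gamma\cong-Q_{X_B(P)}$. The blowdown replaces a neighbourhood $\nu$ of the sphere by a rational ball $W$. This ball has $H_2(W)=0$, and $H_1(\partial W)=\mathbb Z/4$ surjects onto $H_1(W)=\mathbb Z/2$ [FS]. By excision,
$$H_2(X_B(P),W)\cong H_2(X(P),\nu)\cong K/\mathbb Z\gamma,$$
and the boundary map to $H_1(W)$ is $x\mapsto x\cdot\gamma \bmod 2$. Its kernel is $H_2(X_B(P))$, which $\pi$ therefore identifies with $K_\gamma$. The two forms agree on the finite-index subgroup $K\cap\gamma^\perp$ of classes supported away from $\nu$. Hence they agree everywhere.

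**$2\Rightarrow1$.** Compare ranks.

**$1\Rightarrow4$.** By [L2, Theorem 1.1], the following bound smooth rational homology balls:

- $L(4,1)$, $L(9,2)$, $L(16,3)$, $L(16,7)$ and $L(64,23)$;
- $L(2,1)\#L(2,1)$, $L(8,3)\#L(2,1)$ and $L(12,5)\#L(3,1)$.

Suppose that $X(P)$ contains one of the manifolds in statement 4. If that manifold has two components, join them by a thickened arc. The resulting submanifold has $b_2\ge2$, and its boundary bounds a rational ball. Replacing it by that ball gives a filling with $b_2\le b_2(X(P))-2$.

**$4\Rightarrow3$.** Configurations (a), (b), (e), (f), (c), (l) and (m) give the first seven manifolds in statement 4. Smoothing the intersection of adjacent spheres of weights $a$ and $b$ gives a sphere of weight $a+b-2$. This turns (h) and (i) into (a), turns (g) and (j) into (b), and turns (k) into (f). It turns each of (n)–(q) into two disjoint $(-4)$-spheres. In (d), tubing the $(-3)$-sphere to one of the $(-2)$-spheres gives (a). ∎

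## 6. The finiteness theorem

Let $\delta(P)$ be the number of edges of $G(P)$ minus the least number of forms in a representation. By Euler's formula there are $|P|+|\Gamma|$ edges. So $\delta(P)<k$ says that $-Q_{X(\Gamma)}$ does not embed in $\mathbb Z^{|P|+|\Gamma|-k}$. This is Property $X_k$ of [FP]. In this section $P$ need not be admissible.

**Theorem 6** (cf. [FP, Theorem A]). *For $k\ge1$, let $S_k$ be the set of graphs with $\delta\ge k$ that are minimal under taking induced subgraphs. Then $\delta(P)<k$ if and only if $P$ has no induced subgraph in $S_k$. Each member of $S_k$ has at most $13k$ vertices, and its weights are at most $k+8\le2k+7$.*

The outline follows [FP], but we use no lemmas from [FP] or [AMP].

*Proof.* **Monotonicity.** If a face $F$ has an outer edge, then $G(P-F)$ is a subgraph of $G(P)$, and we can add the missing squares. Otherwise $G(P)$ is obtained from $G(P-F)$ by identifying two vertices, and we can equate two variables. In both cases $\delta(P)\ge\delta(P-F)$. This proves the first assertion.

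Now fix $P\in S_k$ and a shortest representation. By pruning and minimality, no outer edge occurs in it.

**Weights.** Call a face *long* if it has at least five sides or is a component $[3]$. Its outer edges form a path or cycle $v_0,\dots,v_m$ with $m\ge3$. The inner vertices have weight 2, and $v_0$ or $v_m$ may be the root.

We may write $v_i=e_i-e_{i+1}$ for $0<i<m$. The only alternative is $v_3=-e_1-e_2$ with $m\ge4$. It makes $v_1+v_3$ divisible by 2, which is impossible because $v_0$ or $v_4$ lies in $\Gamma$ and has product $-1$ with it.

Put $\sigma=e_1+\dots+e_m$. The other vertices of $\Gamma$ have the form
$$v_0=y_0\sigma-e_1+v_0',\qquad v_m=y_m\sigma+e_m+v_m',\qquad t=y_t\sigma+t',$$
where the primed vectors avoid $e_1,\dots,e_m$. Since $\ell_2$ is not an outer edge, some $y$ is nonzero. So some vertex of $\Gamma$ has weight at least $m-1$.

On the other hand, the faces between $s$ parallel spokes form a proper subgraph of $P$. It has $\delta\ge s-4$ by the four-square theorem, so $s\le k+3$. Hence $m-1\le k+5$, and the long face has at most $m+2\le k+8$ sides.

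**Locating the long faces.** Call a long face *tied* if $y_z\ne0$ for some heavy vertex $z\notin\{v_0,v_m\}$.

*Claim: an untied long face is adjacent in $P$ to a 2, or to a 3 that is itself adjacent to a 2 or a 3.*

A light vertex $t\notin\{v_0,\dots,v_m\}$ with $y_t\ne0$ would equal $\pm\sigma$, with $m=3$. Reducing products modulo 3 shows that its two neighbours would be $v_0$ and $v_3$, giving a cycle in $\Gamma$. So for an untied face only $y_0$ and $y_m$ can be nonzero, and by symmetry we may assume $y_0\ne0$.

Suppose that the claim fails, and extend the numbering along the path. Then $v_0$ is light of weight 3, $v_{-1}$ is light, and $v_{-1}$ and $v_{-2}$ do not both have spokes. Since $v_0'\cdot v_{-1}=-1$, we must have $m=3$ and $v_0=e_2+e_3+f$ with $f$ a unit vector. The face has at least five sides, so $v_3\ne r$. As at the other end, $v_3$ is light of weight 3 and $v_4$ is light. From $v_0\cdot v_3=0$ we get $f\cdot v_3'=\pm1$.

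Thus $\alpha=3v_3'+v_4$ satisfies $|\alpha|^2\le15$ and $f\cdot\alpha=\pm3$. If $w(v_{-1})=2$, Bessel's inequality for $f$ gives $1\ge\frac35+\frac12$, which is false. Otherwise $v_{-2}$ is bare, and $\beta=2v_{-1}+v_{-2}$ satisfies $|\beta|^2=10$ and $f\cdot\beta=-2$. Since $\frac35+\frac25=1$, Bessel's inequality is an equality. So $f$ is a combination of $\alpha$ and $\beta$ with nonzero coefficients. But $v_{-3}$ is orthogonal to $f$ and $\alpha$, and not to $\beta$. This proves the claim.

**Counting.** A *block* is an induced $[2]$, $[4]$ or $[3,3]$. Call blocks *separated* if they are pairwise disjoint and non-adjacent. By (1) and the identity $2x^2+2y^2=(x+y)^2+(x-y)^2$, a union of $k+1$ separated blocks has $\delta\ge k$. If $P$ contains such a union, then $P$ equals it, and $|P|\le2k+2$. So assume that every separated family has at most $k$ members.

Distinct long faces use disjoint coordinates, because a vertex of weight 2 has $y_t=0$. So a heavy vertex with $s$ spokes ties at most $\lfloor(s+2)/3\rfloor\le\lfloor s/2\rfloor$ faces. It also supplies $\lfloor s/2\rfloor$ separated blocks $[2]$. Summing over the heavy vertices, we find at most $k$ tied faces.

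Take a maximal separated family, and measure distance in $P$ from its union. By maximality, every 2 or 4 is within distance 1, and every 3 adjacent to a 2 or 3 is within distance 2. By the claim, every untied long face is within distance 3. Each remaining untied face is a 3 adjacent to a 4 or to a long face. So every face is within distance 4 of the family or within distance 1 of a tied face. Hence $|P|\le(2+8)k+3k=13k$. ∎
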